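\documentclass[12pt,a4paper]{article}

\usepackage{amssymb}
\usepackage{amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Covering a random set with the union of independent copies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let \(A_0,A_1,\ldots,A_r\) be independent, identically distributed random subsets of an \(n\)-element set. Alon, Gilboa and Gueron asked how small the probability of the event \(A_0 \subset A_1 \cup \cdots \cup A_r\) can be. Hunter, Milojevi\'c, Sudakov and Tomon found the answer up to a constant factor in the exponent. We determine the constant: the minimum is \(\exp(-((\ln 2)^2+o(1))n/r)\) as \(r\) and \(n/r\) tend to infinity. In other words, no distribution on hash patterns asymptotically beats the standard Bloom filter. As a consequence, we obtain the asymptotic cost of conservative two-stage group testing with \(r\) defectives, however slowly \(r\) grows.
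\end{abstract}

\textit{Keywords:} cover-free family, Bloom filter, group testing, entropy.

\textit{MSC:} 05D05, 05D40, 60C05, 94A17.

\section{Introduction}
If \(\mu\) is a probability distribution on the subsets of \([n]=\{1,\ldots,n\}\), and \(A_0,\ldots,A_r\) are independent random sets with distribution \(\mu\), we write
\[\tau_r(\mu) = \Pr\{A_0 \subset A_1 \cup \cdots \cup A_r\}, \qquad \tau_r(n) = \min_{\mu} \tau_r(\mu).\]
For example, take \(\lfloor n/q \rfloor\) disjoint blocks of size \(q\) in \([n]\), and pick one point from each block, uniformly and independently. Call the resulting distribution \(\beta_{n,q}\). Then
\[\tau_r(\beta_{n,q}) = \left(1-(1-1/q)^r\right)^{\lfloor n/q \rfloor}.\]
If \(\kappa>0\) is fixed, \(q = \lceil r/\kappa \rceil\), and both \(r\) and \(n/r\) tend to infinity, this gives
\begin{equation}
\label{eq:bloom}
\tau_r(\beta_{n,q}) = e^{-(f(\kappa)+o(1))n/r}, \qquad \textrm{where } f(\kappa) = \kappa \ln \frac{1}{1-e^{-\kappa}}.
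\end{equation}
The function \(f\) attains its maximum, \((\ln 2)^2 = 0.480\ldots\), at \(\kappa = \ln 2\).

This example is a standard form of the Bloom filter \cite{bloom}. There, each key is hashed to a subset of \([n]\), and \(r\) keys are stored by recording the union of their sets. If the sets have distribution \(\mu\), then \(\tau_r(\mu)\) is the probability that a new key is wrongly accepted.

The same quantity arises in extremal set theory. A family of sets is \(r\)-\textit{cover-free} if no member lies in the union of \(r\) others \cite{ks,eff}. Alon, Gilboa and Gueron \cite{agg} proposed the following probabilistic version of the extremal problem for such families.

\begin{problem}[Alon, Gilboa, Gueron]
\label{prob:agg}
How small can \(\tau_r(\mu)\) be, and for which distributions \(\mu\)?
\end{problem}
\noindent
They showed that the uniform distribution on a largest \(r\)-cover-free family is optimal when \(r=1\), but not when \(r \geq 2\) and \(n\) is large. They also obtained \(\tau_r(n) \geq r^{-O(n/r)}\). Hunter, Milojevi\'c, Sudakov and Tomon \cite{hmst} improved this to
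\begin{equation}
\label{eq:hmst}
\tau_r(n) \geq 2^{-n/r-2},
\end{equation}
which, as far as we know, is the best previous bound. Together, (\ref{eq:bloom}) and (\ref{eq:hmst}) place the constant in the exponent between \((\ln 2)^2\) and \(\ln 2\). The ratio of these two numbers is the familiar factor \(1.44\ldots\) by which a Bloom filter exceeds the information-theoretic space bound.

We close this gap, and so solve Problem \ref{prob:agg} asymptotically in the exponent.

\begin{theorem}
\label{thm:main}
There is an absolute constant \(c>0\) such that for all sufficiently large \(r\), and all \(n\),
\[\tau_r(n) \geq \exp\left(-\left((\ln 2)^2+(\ln r)^{-c}\right)\frac{n}{r}\right).\]
Hence \(\tau_r(n) = \exp(-((\ln 2)^2+o(1))n/r)\) as \(r \to \infty\) and \(n/r \to \infty\).
\end{theorem}

The distributions \(\beta_{n,q}\) remain asymptotically optimal if the sets are required to be smaller. Put \(f^{*}(\kappa) = f(\min\{\kappa,\ln 2\})\).

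\begin{theorem}
\label{thm:weight}
There is an absolute constant \(c>0\) such that for all sufficiently large \(r\), all \(n\) and all \(\kappa>0\), every distribution \(\mu\) with \(\E|A_0| \leq \kappa n/r\) satisfies
\[\tau_r(\mu) \geq \exp\left(-\left(f^{*}(\kappa)+(\ln r)^{-c}\right)\frac{n}{r}\right).\]
\end{theorem}
\noindent
Theorem \ref{thm:main} is the case \(\kappa = r\), combined with (\ref{eq:bloom}).

We give two applications. In \textit{conservative two-stage group testing}, a uniform random \(r\)-subset of \(N\) items is defective. One first tests some pools of items, all chosen in advance; a pool is negative if it contains no defective. One then tests individually every item that lies in no negative pool. Let \(T(N,r)\) be the least possible expected total number of tests.

\begin{corollary}
\label{cor:testing}
If \(r \to \infty\) and \(N/r \to \infty\), then
\[T(N,r) = (1+o(1))\frac{r\ln(N/r)}{(\ln 2)^2}.\]
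\end{corollary}
\noindent
M\'ezard and Toninelli \cite{mt} found this constant in the model where items are defective independently, for a range of defect probabilities. The new range in Corollary \ref{cor:testing} is \(r = O(\ln N)\).

\begin{corollary}
\label{cor:list}
Let \(\mathcal{F}\) be a family of subsets of \([n]\) in which the union of any \(r\) members contains at most \(K\) other members. If \(r\) is sufficiently large, then
\[|\mathcal{F}| \leq (r+K)\exp\left(\left((\ln 2)^2+(\ln r)^{-c}\right)\frac{n}{r}\right).\]
\end{corollary}
\noindent
These families are the list-decoding superimposed codes of \cite{dr}, and the usual counting bound for them has \(\ln 2\) in place of \((\ln 2)^2\).

It may help to see where the difficulty lies. Let \(p_j = \Pr\{j \in A_0\}\), and suppose that \(U\) is the union of a \textit{Poisson} number of samples, with mean \(t\). Harris's inequality \cite{harris} then gives
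\[\Pr\{S \subset U\} \geq \prod_{j \in S}(1-e^{-tp_j})\]
for every set \(S\), and Jensen's inequality gives \(\Pr\{A_0 \subset U\} \geq e^{-(\ln 2)^2n/t}\). This is essentially the argument of \cite{mt}. However, if \(t = (1-\epsilon)r\), the number of samples exceeds \(r\) with probability \(e^{-\Theta(\epsilon^2 r)}\). So one obtains the bound in Theorem \ref{thm:main}, with error \(o(1)\), only when \(n = o(r^2)\). One obtains nothing in the main case of Problem \ref{prob:agg}, where \(r\) is fixed and \(n \to \infty\).

Our proof instead takes one ingredient from the method by which Ellis and Sudakov \cite{es} sharpened the counting bound for generators of the power set. That method has two parts. One is the sampling argument of Alon and Frankl \cite{af}, which takes the union of several random members of a family and counts the possibilities for that union. The other is a convexity inequality, which transfers information between a configuration and its blow-up. We use the first in entropy form. The sampling argument, which also underlies (\ref{eq:hmst}), becomes Lemma \ref{lem:af}. Taking a conditionally independent copy, which resembles blowing up a vertex, gives the central estimate, Claim \ref{claim:l2}. To these we add an entropy-increment lemma, applied at many scales at once.

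We end the introduction with notation and some standard facts. All random variables take finitely many values, and entropies use natural logarithms. We write \(H\), \(I\) and \(D(\cdot\|\cdot)\) for entropy, mutual information and relative entropy. The indicator vector of a set \(A\) is \(\one_A\), and its \(j\)th coordinate is \(\one_A(j)\). Inner products and norms of vectors are Euclidean. A random set \(R\) is \textit{dominated} by a distribution \(\nu\) if it can be coupled with a set \(X\) of distribution \(\nu\) so that \(R \subset X\). Throughout,
\[\ell = n/r^2;\]
this is the typical size of the intersection of two independent sets of density \(1/r\).

Let \(P\) be a random subset of \([n]\), and let \(w_1,\ldots,w_n \geq 0\) be functions of a random variable \(Y\), with \(w_j>0\) whenever \(j \in P\). Compare the conditional law of \(P\) with the law giving each set \(S\) probability \(\prod_{j \in S}w_j/\prod_{j}(1+w_j)\). Since relative entropy is nonnegative, and \(\ln(1+w) \leq w\), we get
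\begin{equation}
\label{eq:code}
H(P\mid Y) \leq \E \sum_{j \in P} \ln \frac{1}{w_j} + \E\sum_{j=1}^{n} w_j.
\end{equation}
If \(Y\) and \(Y'\) are conditionally independent given \(P\), the chain rule gives
\begin{equation}
\label{eq:markov}
I(Y;Y') = H(P)-H(P\mid Y)-H(P\mid Y')+H(P\mid Y,Y').
\end{equation}
For distributions \(\nu,\nu'\) on a finite set, and a nonnegative function \(g\), Jensen's inequality gives
\begin{equation}
\label{eq:gibbs}
-\ln \E_{\nu} g \leq D(\nu'\|\nu)+\E_{\nu'}[-\ln g].
\end{equation}

Lastly, \(f^{*}\) is concave and nondecreasing, and \(f \leq f^{*}\) (we set \(f(0)=0\)). Indeed,
\[f''(x) = \frac{xe^x-2(e^x-1)}{(e^x-1)^2} \leq 0 \quad \textrm{for } 0<x \leq \ln 2,\]
and \(f'(\ln 2)=0\). Moreover, if \(y=e^{-x}\), then \(f(x) = \ln y \cdot \ln(1-y)\) is unchanged by \(y \mapsto 1-y\), so the maximum of \(f\) over \(x \geq \ln 2\) is also \(f(\ln 2)\).

\section{The tame case via conditionally independent copies.}
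\label{sec:tame}

Let \(\Gamma \geq 2\). We call a distribution \(\nu\) on the subsets of \([n]\) \(\Gamma\)-\textit{tame} if
\begin{itemize}
\item[(T1)] each \(j \in [n]\) lies in a \(\nu\)-random set with probability at most \(\Gamma/r\);
\item[(T2)] whenever \(A\) and \(A'\) both have distribution \(\nu\), however they are coupled,
\[\E|A \cap A'| \leq \Gamma\,(I(A;A')+\ell).\]
\end{itemize}
Thus two samples from a tame distribution cannot be made to overlap heavily without paying for it in information. In Section \ref{sec:general} we will see that every distribution can be made tame at negligible cost. This section is devoted to the following

\begin{proposition}
\label{prop:overlap}
There is an absolute constant \(c_0>0\) such that the following holds for all sufficiently large \(r\). Let \(2 \leq \Gamma \leq (\ln r)^{c_0}\), let \(A\) have a \(\Gamma\)-tame distribution \(\nu\), and let \(R\) be dominated by \(\nu\). Write \(p_j = \Pr\{j \in A\}\) and \(\rho_j = \Pr\{j \in R\}\). Then for any \(s_1,\ldots,s_n \in [0,\Gamma]\), there is a coupling of \(R\) and \(A\) such that
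\[\E\sum_{j \in R \cap A}\ln(1+s_j) - I(R;A) \geq \sum_{j=1}^{n}s_j\rho_jp_j - \frac{\ell}{\Gamma}.\]
\end{proposition}

If the points of \(R \cap A\) appeared independently, the logarithm of the mean of \(\prod_{j \in R \cap A}(1+s_j)\) would be very nearly \(\sum_j s_j\rho_jp_j\). So the proposition says that it is no harder to enlarge \(R \cap A\) than it would be for product distributions.

\vspace{0.2cm}
\noindent
{\bf Outline of the argument:}\, We raise the weights gradually from \(0\) to \(s_j\), and at each stage we take an optimal coupling. Under this coupling, \(R\) and \(A\) are independent once we are given a small random set \(P \subset R\). The optimal value grows at the desired rate unless conditioning on \(P\) pushes \(A\) away from the places where \(R\) is likely to be.

To rule this out, we first attach to \(A\) auxiliary variables \(\theta_1,\ldots,\theta_T\), at widely separated scales. Given \(\theta_k\), conditioning on \(P\) can lower the probabilities for \(A\) only by a small total amount. This loss matters only at points whose conditional probability of lying in \(R\) falls in a certain window, which depends on \(k\).

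Next, we duplicate each side of the coupling and use (T2) to bound the sum of the squares of these conditional probabilities. The windows are disjoint, so one of them carries little of this sum, and we work at that scale.

\vspace{0.2cm}
Two lemmas are needed. Call a vector-valued function \(a(Y) \in [0,1]^n\) a \textit{profile} of the random variable \(Y\) if \(Y\) can be coupled with a set \(X\) of distribution \(\nu\) so that \(a_j(Y) \leq \Pr\{j \in X \mid Y\}\) for all \(j\). For instance, if \(R\) is dominated by \(\nu\), then \(\one_R\) is a profile of \(R\). By mixing the couplings, a convex combination of profiles of \(Y\) is again a profile of \(Y\).

\begin{lemma}
\label{lem:profile}
Let \(\nu\) be \(\Gamma\)-tame, let \(a\) be a profile of \(Y\), and let \(a'\) be a profile of \(Y'\). Then under any coupling of \(Y\) and \(Y'\),
\[\E\langle a(Y),a'(Y')\rangle \leq \Gamma\,(I(Y;Y')+\ell).\]
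\end{lemma}
\begin{proof}
Generate \(X\) from \(Y\) and \(X'\) from \(Y'\), as in the definition of a profile, using independent randomness. Then \(\E\langle a,a'\rangle \leq \E|X \cap X'|\) and \(I(X;X') \leq I(Y;Y')\). Now apply (T2).
\end{proof}

The second lemma is an entropy-increment statement of a familiar kind; compare Tao \cite{tao}, Raghavendra and Tan \cite{rt}, and Eldan \cite{eldan}.

\begin{lemma}
\label{lem:regular}
Let \(A\) be a random subset of \([n]\), and let \(\lambda>0\). There is a random variable \(\theta\), jointly distributed with \(A\), such that
\[I(A;\theta) \leq \lambda \sum_{j}H(\one_A(j)),\]
and such that every random variable \(P\) jointly distributed with \((A,\theta)\) satisfies
\[\lambda\sum_{j} I(\one_A(j);P\mid\theta) \leq H(P)+\ell.\]
\end{lemma}
\begin{proof}
Consider the quantity
\[\Psi(\theta) = \lambda\sum_j I(\one_A(j);\theta)-I(A;\theta).\]
It is bounded above, and it vanishes when \(\theta\) is constant. Choose \(\theta\) so that \(\Psi(\theta)\) is nonnegative and within \(\ell\) of its supremum. The first inequality is then immediate. For the second, the chain rule gives
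\[\lambda\sum_j I(\one_A(j);P\mid\theta)-I(A;P\mid\theta) = \Psi((\theta,P))-\Psi(\theta) \leq \ell,\]
and \(I(A;P\mid\theta) \leq H(P)\).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:overlap}]
In this proof, \(X \lesssim Y\) means that \(X \leq \Gamma^{C}Y\) for some absolute constant \(C\), which does not depend on \(c_0\). We assume that \(c_0 \leq 1\), and fix its value at the end. Put
\[\sigma = \sum_j s_j\rho_jp_j, \qquad L = \ln r, \qquad T = \left\lfloor \frac{L}{20\ln L}\right\rfloor, \qquad \lambda_k = \frac{L^{10k}}{r} \quad (1 \leq k \leq T).\]
By (T1), \(\rho_j \leq p_j \leq \Gamma/r\), so \(\sigma \leq \Gamma^3\ell\). Note also that \(1/r \leq \lambda_k \leq r^{-1/2}\).

For each \(k \in [T]\), let \(\theta_k\) be given by Lemma \ref{lem:regular} with \(\lambda=\lambda_k\). Take these variables to be conditionally independent given \(A\), and write
\[Z = (A,\theta_1,\ldots,\theta_T).\]
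Define
\[a^k_j = \Pr\{j \in A \mid \theta_k\}, \qquad b^k_j = \begin{cases} a^k_j & \textrm{if } a^k_j \leq \lambda_kL^3,\\ 0 & \textrm{otherwise.}\end{cases}\]
Thus \(b^k_j \leq r^{-1/3}\) for large \(r\). The vector \(\one_A\) is a profile of \(Z\). The vector \(a^k\) is a profile both of \(\theta_k\) and of \(Z\), as we see by resampling \(A\) given \(\theta_k\).

We first check that little is lost by truncating \(a^k\). By (\ref{eq:code}) with weight \(1/r\), we have \(H(\one_A(j)) \leq (\Gamma L+1)/r\). Hence \(I(A;\theta_k) \lesssim \lambda_k rL\ell\). Applying (T2) to two copies of \(A\) which are conditionally independent given \(\theta_k\), we get \(\E\|a^k\|^2 \lesssim \lambda_krL\ell\). Therefore
\[\E\sum_j(a^k_j-b^k_j) \leq \frac{\E\|a^k\|^2}{\lambda_kL^3} \lesssim \frac{r\ell}{L^2}.\]
Since \(\E a^k_j = p_j\) and \(s_j\rho_j \leq \Gamma^2/r\), the numbers \(\sigma_k = \sum_j s_j\rho_j\,\E b^k_j\) satisfy
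\begin{equation}
\label{eq:sigmak}
0 \leq \sigma-\sigma_k \lesssim \ell/L^2.
\end{equation}

We now set up an optimization problem over the couplings \(\pi\) of \(R\) and \(Z\). For \(u \in [0,1]\) and \(k \in [T]\), let
\[W_u = \sum_{j \in R \cap A}\ln(1+us_j), \qquad \dot{W}_u = \sum_{j \in R \cap A}\frac{s_j}{1+us_j}, \qquad V_k = \sum_{j \in R}s_jb^k_j.\]
Let \(M = \Gamma^7\), and define
\begin{align*}
\Delta(\pi) & = \max\{0,\ \sigma_1-\E V_1,\ \ldots,\ \sigma_T-\E V_T\},\\
J_u(\pi) & = \E W_u - I(R;Z) - M\Delta(\pi),\\
G(u) & = \max_{\pi}J_u(\pi).
\end{align*}
Under the independent coupling, \(I(R;Z)=\Delta=0\), so \(G(u) \geq 0\) for every \(u\). We will show that for each \(u \in [0,1]\), some maximizer of \(J_u\) satisfies
\begin{equation}
\label{eq:goal}
\E \dot{W}_u \geq \sigma-\ell/\Gamma.
\end{equation}

This suffices. Indeed, the second derivative of \(W_u\) in \(u\) has absolute value at most \(\Gamma^2n\). Evaluating \(J_{u+h}\) at the maximizer in (\ref{eq:goal}) therefore gives
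\[G(u+h) \geq G(u)+h(\sigma-\ell/\Gamma)-h^2\Gamma^2n\]
for \(0 \leq h \leq 1-u\). Summing over a fine subdivision of \([0,1]\), we get \(G(1) \geq \sigma-\ell/\Gamma\). Since \(I(R;A) \leq I(R;Z)\), any maximizer of \(J_1\) is then a coupling of the required kind.

From now on, \(u\) is fixed.

\begin{claim}
\label{claim:form}
There are numbers \(v_1,\ldots,v_T \geq 0\) with sum at most \(M\), and a maximizer of \(J_u\), of the form
\[\pi(R,Z) = F_1(R)F_2(Z)\prod_{j \in R}(1+\alpha_j),\]
where \(\alpha_j=\alpha_j(Z) \geq 0\) is defined by
\[1+\alpha_j = (1+us_j\one_A(j))\exp\Big(s_j\sum_{k}v_kb^k_j\Big).\]
\end{claim}
\begin{proof}
The quantity \(J_u(\pi)\) is the minimum, over all \(v \geq 0\) with \(\sum_k v_k \leq M\), of
\begin{equation}
\label{eq:lagrangian}
\E W_u-I(R;Z)+\sum_kv_k(\E V_k-\sigma_k).
\end{equation}
As the marginals of \(\pi\) are fixed, (\ref{eq:lagrangian}) is concave in \(\pi\), and it is linear in \(v\). By the minimax theorem, it has a saddle point \((\pi,v)\). Then \(\pi\) maximizes \(J_u\), and it also maximizes (\ref{eq:lagrangian}) for this \(v\).

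The function \(-x\ln x\) has infinite slope at \(0\). So \(\pi\) is positive on the whole product of the supports of \(R\) and \(Z\), since otherwise mixing it with a little of the independent coupling would increase (\ref{eq:lagrangian}). Lagrange multipliers for the marginal constraints now give
\[\pi(R,Z) = F_1(R)F_2(Z)\exp\Big(W_u+\sum_kv_kV_k\Big),\]
which is the stated form.
\end{proof}

We work with this coupling for the rest of the proof. If \(\E\dot{W}_u \geq \sigma\), then (\ref{eq:goal}) holds, so assume otherwise. We have
\[\ln(1+us_j) \leq s_j \leq \frac{(1+\Gamma)s_j}{1+us_j},\]
and so \(\E W_u \leq (1+\Gamma)\sigma \leq 2\Gamma^4\ell\). Since \(J_u(\pi) \geq 0\), it follows that
\begin{equation}
\label{eq:budget}
I(R;Z) \leq 2\Gamma^4\ell, \qquad \Delta(\pi) \leq 2\ell/\Gamma^3.
\end{equation}

For large \(r\), the exponent in the definition of \(\alpha_j\) is at most \(\Gamma Mr^{-1/3} \leq 1\). Using \(e^x-1 \leq 2x\) for \(0 \leq x \leq 1\), we obtain
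\[\alpha_j \leq \Gamma\one_A(j)+4\Gamma^2\sum_kv_ka^k_j.\]
Hence \(\alpha/\Lambda\) is a profile of \(Z\), where \(\Lambda = \Gamma+4\Gamma^2M \lesssim 1\).

Given \((R,Z)\), form a random set \(P \subset R\) by including each \(j \in R\) independently with probability \(\alpha_j/(1+\alpha_j)\). The joint probability of \((R,Z,P)\) is
\[\Big(F_1(R)\,\one\{P \subset R\}\Big)\cdot\Big(F_2(Z)\prod_{j \in P}\alpha_j(Z)\Big),\]
so \textit{\(R\) and \(Z\) are conditionally independent given \(P\)}. By Lemma \ref{lem:profile} and (\ref{eq:budget}), and then by (\ref{eq:code}) with all weights \(1/r^2\),
\begin{equation}
\label{eq:Psmall}
\E|P| \leq \E\langle \one_R,\alpha\rangle \lesssim \ell, \qquad H(P) \leq 2L\,\E|P|+\ell \lesssim L\ell.
\end{equation}

Define
\[x_j = \Pr\{j \in R \mid P\}, \qquad \bar{a}^k = \E[a^k \mid P].\]
Applying (T2) with the bound on \(H(P)\) in (\ref{eq:Psmall}) would give \(\E\|x\|^2 \lesssim L\ell\). This is not enough, as we have fewer than \(L\) scales. The next claim removes the factor \(L\).

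\begin{claim}
\label{claim:l2}
We have \(\E\|x\|^2 \lesssim \ell\), and \(\E\|\bar{a}^k\|^2 \lesssim \ell\) for each \(k \in [T]\).
\end{claim}
\begin{proof}
Given \(P\), let \(R'\) be a conditionally independent copy of \(R\), and let \(Z'\) be a conditionally independent copy of \(Z\). Write \(\alpha' = \alpha(Z')\), and put
\[\mathcal{I} = I(R;R')+I(Z;Z').\]
Apply (\ref{eq:markov}) to each of the pairs \((R,R')\), \((Z,Z')\) and \((R,Z)\). The terms \(H(P)\), \(H(P\mid R)\) and \(H(P \mid Z)\) cancel, leaving
\begin{equation}
\label{eq:double}
\mathcal{I} = 2I(R;Z)+H(P\mid R,R')+H(P\mid Z,Z')-2H(P\mid R,Z).
\end{equation}
Let \(\xi = 1/(2\Lambda^2\Gamma)\), and let \(Q = \E\sum_{j \in P}\ln(1/\alpha_j)\). Note that if \(j \in P\), then \(j \in R \cap R'\) and \(\alpha_j\alpha'_j>0\). We use (\ref{eq:code}) with weights \(\xi\one_{R \cap R'}(j)\), and again with weights \(\xi\alpha_j\alpha_j'\), to get
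\begin{align*}
H(P\mid R,R') & \leq \ln(1/\xi)\,\E|P|+\xi\,\E|R \cap R'|,\\
H(P\mid Z,Z') & \leq \ln(1/\xi)\,\E|P|+2Q+\xi\,\E\langle\alpha,\alpha'\rangle.
\end{align*}
On the other hand, the definition of \(P\) gives
\[H(P\mid R,Z) = Q+\E\sum_{j \in R}\ln(1+\alpha_j) \geq Q.\]
By Lemma \ref{lem:profile},
\[\E|R \cap R'|+\E\langle\alpha,\alpha'\rangle \leq \Lambda^2\Gamma(\mathcal{I}+2\ell).\]
Substituting these four bounds into (\ref{eq:double}) yields
\[\mathcal{I} \leq 2I(R;Z)+2\ln(1/\xi)\,\E|P|+\tfrac{1}{2}\mathcal{I}+\ell.\]
By (\ref{eq:budget}) and (\ref{eq:Psmall}), we deduce that \(\mathcal{I} \lesssim \ell\). Finally,
\[\E\|x\|^2 = \E|R \cap R'|, \qquad \E\|\bar{a}^k\|^2 = \E\langle a^k(Z),a^k(Z')\rangle,\]
and by Lemma \ref{lem:profile}, each of these is at most \(\Gamma(\mathcal{I}+\ell)\).
\end{proof}

The intervals \(\Omega_k = (\lambda_kL^{-3},\lambda_kL^{7}]\), for \(k \in [T]\), are pairwise disjoint. By Claim \ref{claim:l2}, we may therefore fix \(k\) such that
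\begin{equation}
\label{eq:window}
\E\sum_{j:\,x_j \in \Omega_k}x_j^2 \lesssim \frac{\ell}{T}.
\end{equation}
We now drop the superscript \(k\) from \(a\), \(\bar{a}\) and \(b\). Let \(\eta = \Gamma^{-6}\), and define
\[y_j = \Pr\{j \in A \mid P,\theta_k\}, \qquad d_j = \max\{0,\ (1-\eta)b_j-y_j\}.\]
So \(d_j\) measures how far conditioning on \(P\) pushes \(A\) away from the point \(j\). Note that \(d_j \leq b_j \leq \min\{a_j,\lambda_kL^3\}\).

\begin{claim}
\label{claim:loss}
\(\E\langle x,d\rangle \lesssim \ell\,(L^{-2}+T^{-1/2})\).
\end{claim}
\begin{proof}
Write \(D(y\|a)\) for the relative entropy between Bernoulli distributions with means \(y\) and \(a\). Its second derivative in \(y\) is at least \(1/y\), so \(D(y\|a) \geq (a-y)^2/(2a)\) whenever \(y \leq a\). If \(d_j>0\), then \(b_j=a_j>y_j\), and
\[d_j = (a_j-y_j)-\eta a_j \leq \frac{(a_j-y_j)^2}{4\eta a_j} \leq \frac{D(y_j\|a_j)}{2\eta}.\]
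Now \(\E D(y_j\|a_j) = I(\one_A(j);P\mid\theta_k)\), and the coupling \(\pi\) does not change the law of \((A,\theta_k)\). Hence Lemma \ref{lem:regular} and (\ref{eq:Psmall}) give
\[\E\sum_jd_j \leq \frac{H(P)+\ell}{2\eta\lambda_k} \lesssim \frac{L\ell}{\lambda_k}.\]

We split \(\langle x,d\rangle\) into three parts, according to the size of \(x_j\). For the points below the window,
\[\E\sum_{j:\,x_j \leq \lambda_kL^{-3}}x_jd_j \leq \lambda_kL^{-3}\,\E\sum_jd_j \lesssim \frac{\ell}{L^2}.\]
For the points above it, we use \(d_j \leq \lambda_kL^3\) and Claim \ref{claim:l2}:
\[\E\sum_{j:\,x_j>\lambda_kL^{7}}x_jd_j \leq L^{-4}\,\E\|x\|^2 \lesssim \frac{\ell}{L^4}.\]
For the points inside it, we use \(d_j \leq a_j\) and the fact that \(x\) is a function of \(P\). By Cauchy--Schwarz, (\ref{eq:window}) and Claim \ref{claim:l2},
\[\E\sum_{j:\,x_j \in \Omega_k}x_jd_j \leq \E\sum_{j:\,x_j \in \Omega_k}x_j\bar{a}_j \lesssim \frac{\ell}{\sqrt{T}}.\]
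Adding the three bounds proves the claim.
\end{proof}

We can now prove (\ref{eq:goal}). If \(j \in R \cap A\), then given \((R,Z)\), the point \(j\) is omitted from \(P\) with probability \(1/(1+\alpha_j) \leq 1/(1+us_j)\). Since \(R\) and \(Z\) are conditionally independent given \(P\),
\[\E\dot{W}_u \geq \E\sum_{j \in (R \cap A)\setminus P}s_j = \E\sum_{j \notin P}s_jx_jy_j.\]
For the same reason, \(\E\sum_js_jx_jb_j = \E V_k \geq \sigma_k-\Delta(\pi)\). Using \(y_j \geq (1-\eta)b_j-d_j\) and \(b_j \leq r^{-1/3}\), we obtain
\begin{align*}
\E\dot{W}_u & \geq (1-\eta)\,\E V_k-\Gamma r^{-1/3}\,\E|P|-\Gamma\,\E\langle x,d\rangle\\
& \geq \sigma-\big(\eta\sigma+\Delta(\pi)\big)-\Big((\sigma-\sigma_k)+\Gamma r^{-1/3}\,\E|P|+\Gamma\,\E\langle x,d\rangle\Big).
\end{align*}
By (\ref{eq:budget}), the first bracket is at most \(3\ell/\Gamma^3 \leq 3\ell/(4\Gamma)\). By (\ref{eq:sigmak}), (\ref{eq:Psmall}) and Claim \ref{claim:loss}, the second is at most \(\Gamma^{C}L^{-1/3}\ell\) for large \(r\), where \(C\) is an absolute constant. Take \(c_0 = 1/(3C+9)\). Then \(L^{1/3} \geq \Gamma^{C+3}\), so the second bracket is at most \(\ell/\Gamma^3 \leq \ell/(4\Gamma)\). This proves (\ref{eq:goal}), and with it the proposition.
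\end{proof}

\section{The general case via unions of samples.}
\label{sec:general}

Fix a distribution \(\mu\). For \(S \subset [n]\) and an integer \(t \geq 0\), define the \textit{cost} of covering \(S\) with \(t\) samples to be
\[\varphi_t(S) = -\ln\Pr\{S \subset A_1 \cup \cdots \cup A_t\} \in [0,\infty].\]
It is nondecreasing in \(S\) and nonincreasing in \(t\). By Jensen's inequality,
\begin{equation}
\label{eq:jensen}
\tau_r(\mu) = \E e^{-\varphi_r(A_0)} \geq e^{-\E\varphi_r(A_0)},
\end{equation}
so we need an upper bound on \(\E\varphi_r(A_0)\).

We cover \(A_0\) in three stages. A few samples reduce it to a set with a tame distribution. Most of the samples are then used, through Proposition \ref{prop:overlap}, to cover nearly all of that set. A few more cover what is left. The following lemma accounts for the cost of a single sample.

\begin{lemma}
\label{lem:step}
If \(R\) and \(B\) are jointly distributed random sets, and \(B\) is dominated by \(\mu\), then for each \(t \geq 0\),
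\[\E\varphi_{t+1}(R) \leq I(R;B)+\E\varphi_t(R\setminus B).\]
\end{lemma}
\begin{proof}
For each fixed set \(S\), domination gives
\[e^{-\varphi_{t+1}(S)} = \E e^{-\varphi_t(S\setminus A_{t+1})} \geq \E e^{-\varphi_t(S\setminus B)}.\]
Apply (\ref{eq:gibbs}), taking \(\nu\) to be the law of \(B\) and \(\nu'\) its conditional law given \(R=S\). Then average over \(S\).
\end{proof}

The last stage uses the sampling argument of Alon and Frankl, in a weighted form which is efficient for small sets. The unweighted form is the proof of (\ref{eq:hmst}) in \cite{hmst}.

\begin{lemma}
\label{lem:af}
If \(R\) is dominated by \(\mu\), then for any integer \(m \geq 1\) and any \(\delta \in (0,1]\),
\[\E\varphi_m(R) \leq \ln(1/\delta)\,\E|R|+\delta n/m.\]
\end{lemma}
\begin{proof}
Let \(U\) be the union of independent copies \(R_1,\ldots,R_m\) of \(R\). By independence, and by (\ref{eq:code}) with all weights \(\delta\),
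\[mI(R_1;U) \leq I(R_1,\ldots,R_m;U) = H(U) \leq m\ln(1/\delta)\,\E|R|+\delta n.\]
Given \(R_1=S\), the set \(U\) always contains \(S\). So the relative entropy of its conditional law with respect to its unconditional law is at least \(-\ln\Pr\{S \subset U\}\). By domination, this is at least \(\varphi_m(S)\). Averaging over \(S\) gives \(\E\varphi_m(R) \leq I(R_1;U)\).
\end{proof}

For the first stage, observe that a coupling which violates (T2) is itself a cheap way of covering many points.

\begin{lemma}
\label{lem:taming}
Let \(0<\epsilon \leq 1/2\), and let \(m = \lceil\epsilon r\rceil\). There is a random set \(R\), dominated by \(\mu\), whose distribution is \(\epsilon^{-2}\)-tame, and which satisfies
\[\E\varphi_{t+2m}(A_0) \leq \E\varphi_t(R)+\epsilon n/r \qquad \textrm{for all } t \geq 0.\]
\end{lemma}
\begin{proof}
Start with \(R=A_0\). In each step, we couple \(R\) with a set \(R'\) having the same distribution as \(R\), and replace \(R\) by \(R\setminus R'\). All these sets are dominated by \(\mu\). By Lemma \ref{lem:step}, each step uses one sample and costs \(I(R;R')\).

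In the first \(m\) steps, take \(R'\) independent of \(R\), at no cost. Each step changes \(p=\Pr\{j \in R\}\) to \(p(1-p) \leq p/(1+p)\), so it increases \(1/p\) by at least \(1\). After these steps, \(\Pr\{j \in R\} \leq 1/(\epsilon r)\) for all \(j\). Thus (T1) holds from then on, and \(\E|R| \leq n/(\epsilon r)\).

Now, as long as (T2) fails with \(\Gamma=\epsilon^{-2}\), perform a step with a coupling that violates it. This decreases \(\E|R|\) by more than \(\epsilon^{-2}(I(R;R')+\ell)\). So the sum of \(I(R;R')+\ell\) over all such steps is at most \(\epsilon n/r\). There are therefore at most \(\epsilon n/(r\ell) \leq m\) of them, and their total cost is at most \(\epsilon n/r\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weight}]
Let \(r\) be large, let \(c_0\) be as in Proposition \ref{prop:overlap}, and put
\[\epsilon = (\ln r)^{-c_0/2}, \qquad \Gamma=\epsilon^{-2}, \qquad \delta=\epsilon^2, \qquad m=\lceil\epsilon r\rceil, \qquad t=r-3m.\]
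Let \(R_t\) be the set given by Lemma \ref{lem:taming}, let \(\nu\) be its distribution, and let \(p_j=\Pr\{j \in R_t\}\). Then
\begin{equation}
\label{eq:stage1}
\E\varphi_r(A_0) \leq \E\varphi_{t+m}(R_t)+\epsilon n/r.
\end{equation}

For \(i \geq 0\), define
\[g_j(i) = 1-(1-\delta)e^{-ip_j}, \qquad \Phi_i(S) = \sum_{j \in S}\ln\frac{1}{g_j(i)}.\]
Apart from the correction \(\delta\), the quantity \(\Phi_i(S)\) is the cost that Harris's inequality predicts for covering \(S\) with \(i\) samples.

We construct sets \(R_{t-1},\ldots,R_0\), each dominated by \(\nu\). Suppose that \(R_{i+1}\) has been constructed, and let \(\rho_j=\Pr\{j \in R_{i+1}\}\). Put \(s_j = 1/g_j(i)-1\), so that \(0 \leq s_j \leq \Gamma\). Couple \(R_{i+1}\) with a set \(B_i\) of distribution \(\nu\) as in Proposition \ref{prop:overlap}, and let
\[R_i=R_{i+1}\setminus B_i, \qquad I_i=I(R_{i+1};B_i).\]
Since \(\ln(1+s_j)=\ln(1/g_j(i))\), the proposition gives
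\begin{align*}
I_i+\E\Phi_i(R_i) & = I_i+\E\Phi_i(R_{i+1})-\E\sum_{j \in R_{i+1} \cap B_i}\ln(1+s_j)\\
& \leq \sum_j\rho_j\left(\ln\frac{1}{g_j(i)}-s_jp_j\right)+\frac{\ell}{\Gamma}.
\end{align*}
The function \(\ln g_j\) is concave, and its derivative at \(i\) is \(s_jp_j\). Hence \(\ln g_j(i+1) \leq \ln g_j(i)+s_jp_j\), and therefore
\[I_i+\E\Phi_i(R_i) \leq \E\Phi_{i+1}(R_{i+1})+\ell/\Gamma.\]
Summing over \(i\), and noting that \(\Phi_0(S)=|S|\ln(1/\delta)\), we get
\[\sum_{i=0}^{t-1}I_i+\ln(1/\delta)\,\E|R_0| \leq \E\Phi_t(R_t)+\epsilon^2n/r.\]

Each \(B_i\) is dominated by \(\mu\), and so is \(R_0\). Applying Lemma \ref{lem:step} \(t\) times, and then Lemma \ref{lem:af}, we have
\begin{equation}
\label{eq:stage2}
\E\varphi_{t+m}(R_t) \leq \sum_{i=0}^{t-1}I_i+\E\varphi_m(R_0) \leq \E\Phi_t(R_t)+2\epsilon n/r.
\end{equation}

It remains to estimate \(\E\Phi_t(R_t)\). We have \(g_j(t) \geq 1-e^{-tp_j}\) and \(\sum_jp_j \leq \E|A_0| \leq \kappa n/r\). As \(f^{*}\) is a concave, nondecreasing majorant of \(f\),
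\[\E\Phi_t(R_t) \leq \frac{1}{t}\sum_jf(tp_j) \leq \frac{n}{t}\,f^{*}\Big(\frac{t}{n}\sum_jp_j\Big) \leq \frac{n}{t}\,f^{*}(\kappa).\]
For large \(r\), we have \(t \geq (1-4\epsilon)r\) and \(\epsilon \leq 1/8\), so \(1/t \leq (1+8\epsilon)/r\). Since \(f^{*}(\kappa)<1/2\), combining the last display with (\ref{eq:stage1}) and (\ref{eq:stage2}) gives
\[\E\varphi_r(A_0) \leq (f^{*}(\kappa)+7\epsilon)\,n/r.\]
By (\ref{eq:jensen}), the theorem follows with \(c=c_0/3\).
\end{proof}

We finish by deducing the two corollaries. Write \(\gamma=(\ln 2)^2+(\ln r)^{-c}\).

\begin{proof}[Proof of Corollary \ref{cor:testing}]
Suppose that the first stage uses \(n\) pools, and let \(S_i \subset [n]\) be the set of pools containing item \(i\). Then item \(i\) is tested in the second stage precisely when \(S_i\) lies in the union of the sets belonging to the defectives.

Let \(\mu\) be the law of \(S_i\) for a uniform random \(i\). A uniform random \(r\)-set of items can be coupled so as to contain \(r\) independent uniform random items. So the expected number of second-stage tests is at least \(N\tau_r(\mu)\). By Theorem \ref{thm:main}, the expected total is at least
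\[n+Ne^{-\gamma n/r} \geq \frac{r}{\gamma}\ln\frac{e\gamma N}{r} \geq \frac{r}{\gamma}\ln\frac{N}{r},\]
where we have minimized over real \(n\), and used \(e\gamma>1\).

For the upper bound, let \(q=\lceil r/\ln 2\rceil\), so that \(1-(1-1/q)^r=\tfrac{1}{2}+o(1)\). Take \(n\) to be the least multiple of \(q\) for which \(\tau_r(\beta_{n,q}) \leq r/N\). Then
\[n=(1+o(1))\,q\log_2(N/r) = (1+o(1))\frac{r\ln(N/r)}{(\ln 2)^2}.\]
If the sets \(S_i\) are drawn independently from \(\beta_{n,q}\), the expected number of second-stage tests is at most \(2r=o(n)\). Some fixed choice of the sets does at least as well.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:list}]
We may assume that \(|\mathcal{F}| \geq r\). Let \(\mu\) be the uniform distribution on \(\mathcal{F}\). The set \(A_1 \cup \cdots \cup A_r\) contains at most \(r+K\) members of \(\mathcal{F}\), so \((r+K)/|\mathcal{F}| \geq \tau_r(\mu) \geq e^{-\gamma n/r}\).
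\end{proof}

\section{Conclusion}
Our results are asymptotic in \(r\). They do not identify the exact minimizers in Problem \ref{prob:agg}, or the value of \(\lim_{n \to \infty}\tau_r(n)^{1/n}\) for any fixed \(r \geq 2\). The error term \((\ln r)^{-c}\) comes from the pigeonhole step (\ref{eq:window}), and is probably far from the truth.

One might hope to shorten the proof by dropping (T2) from Proposition \ref{prop:overlap}, but this is not possible. Let the ground set be an \(r \times r\) grid, so that \(\ell=1\). Let \(R\) consist of one uniform random point from each row, chosen independently. Let \(A\) be the union of a set distributed as \(R\) and an independent uniform random row. Then \(R\) is dominated by the law of \(A\), and (T1) holds with \(\Gamma=2\). If \(s_j=2\) for all \(j\), then \(\sum_js_j\rho_jp_j=4-2/r\). However, a row always meets \(R\) in exactly one point. So by (\ref{eq:gibbs}), every coupling satisfies
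\[\E|R \cap A|\,\ln 3-I(R;A) \leq \ln\big(3(1+2/r)^r\big) \leq 2+\ln 3<3.1,\]
whereas the conclusion of the proposition would require \(3.5-2/r\).

Finally, Theorem \ref{thm:main} shows that in a family of more than \(\exp(((\ln 2)^2+\epsilon)n/r)\) sets, with \(r\) large and \(n \to \infty\), the union of \(r\) random members contains exponentially many members on average. It does not show that a \textit{typical} such union contains even one further member, since our couplings do not keep the \(r\) samples independent of each other. A result of that kind would determine asymptotically the capacity of almost disjunctive codes, which D'yachkov, Vorobyev, Polyanskii and Shchukin \cite{dvps} showed to lie between \((\ln 2+o(1))/r\) and \(1/r\) bits. We expect the lower value to be the right one.

\end{document}
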